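\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathbb{T}}

\title{Which greedy $\beta$-shifts with a hole are intermediate $\beta$-shifts?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Langeveld and Samuel proved that every intermediate $\beta$-transformation is conjugate to a greedy transformation with a hole at zero, and obtained a converse for small holes and countably many bases. We determine, for every base in $(1,2)$ and every hole, whether the open system is conjugate to an intermediate $\beta$-transformation and, if it is, to which ones. Conjugacies are not assumed to be monotone. The main step is a rigidity theorem: two intermediate $\beta$-shifts related by a factor map that is one-to-one off a countable set are equal or mirror images. We also show that the converse holds for all small holes if and only if the greedy shift has the specification property.
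\end{abstract}

\maketitle

\section{Introduction}

For $(\beta,\alpha)$ in $\Delta=\{(\beta,\alpha)\colon 1<\beta<2,\ 0\le\alpha\le2-\beta\}$, the \textsl{intermediate $\beta$-transformation} is the map $T_{\beta,\alpha}\colon x\mapsto\beta x+\alpha \bmod 1$. These maps are the constant slope models of Lorenz maps, and their itineraries form the \textsl{intermediate $\beta$-shifts} $\Omega_{\beta,\alpha}\subseteq\{0,1\}^{\mathbb N}$. They also arise as open systems. Given $\gamma\in(1,2)$ and $t\in[0,1)$, the greedy map $T_\gamma=T_{\gamma,0}$ with the hole $[0,t)$ has survivor set
\[
K_\gamma(t)=\{x\in[0,1)\colon T_\gamma^n(x)\ge t\text{ for all }n\ge0\}.
\]
The function $\eta_\gamma(t)=\dim_H K_\gamma(t)$ is continuous and non-increasing \cite{KKLL}. There are two associated bifurcation sets,
\[
\mathcal E_\gamma=\{t\colon t\in K_\gamma(t)\}
\quad\text{and}\quad
\mathcal B_\gamma=\{t\colon \eta_\gamma(t')<\eta_\gamma(t)\text{ for all }t'>t\}.
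\]
Langeveld and Samuel \cite[Theorem 1.1]{LS} showed that every $T_{\beta,\alpha}$ is conjugate to some open system $(K_\gamma(t),T_\gamma)$, and gave an example against the converse. They also showed that if $T^n_\gamma(1)=0$ for some $n$, then each sufficiently small $t\in\mathcal E_\gamma$ corresponds to a parameter $(\beta,\alpha)$, which is unique among those having the same coding. Three questions remain. Which open systems are conjugate to intermediate $\beta$-transformations? To which ones are they conjugate? For which $\gamma$ do all small holes qualify? We answer all three.

As in \cite{LS}, countable sets are disregarded. A \textsl{conjugacy} from one subshift to another is a continuous surjection that commutes with the shift and is one-to-one outside a countable set. (In \cite{LS} it is also required to be finite-to-one, which we shall not need.) Let $\Sigma_\gamma(t)$ be the subshift of condensation points of the set of greedy expansions of points of $K_\gamma(t)$. The open system is \textsl{conjugate} to $T_{\beta,\alpha}$ if there is a conjugacy, in either direction, between $\Sigma_\gamma(t)$ and $\Omega_{\beta,\alpha}$. More generously, two systems are \textsl{weakly conjugate} if there is an equivariant homeomorphism between forward invariant subsets with countable complements.

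\begin{theorem}\label{thm:main}
Let $\gamma\in(1,2)$ and $t\in[0,1)$. If $\eta_\gamma(t)=0$, then $(K_\gamma(t),T_\gamma)$ is not weakly conjugate to any intermediate $\beta$-transformation. Otherwise, let $s\in\mathcal B_\gamma$ be the largest number with $\eta_\gamma(s)=\eta_\gamma(t)$, let $s_1s_2\cdots$ be its greedy expansion in base $\gamma$, and put
\[
\beta=\gamma^{\eta_\gamma(t)},\qquad \alpha=(\beta-1)\sum_{k\ge1}s_k\beta^{-k}.
\]
Then $(\beta,\alpha)\in\Delta$ and the following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item $(K_\gamma(t),T_\gamma)$ is weakly conjugate to some intermediate $\beta$-transformation.
\item $(K_\gamma(t),T_\gamma)$ is conjugate to some intermediate $\beta$-transformation.
\item $K_\gamma(t)\setminus K_\gamma(s)$ is countable.
\item $\Sigma_\gamma(t)=\Omega_{\beta,\alpha}$.
\end{enumerate}
When they hold, $(K_\gamma(t),T_\gamma)$ is conjugate to $T_{\beta',\alpha'}$ if and only if $\beta'=\beta$ and $\alpha'\in\{\alpha,\,2-\beta-\alpha\}$.
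\end{theorem}

The second value of $\alpha'$ cannot be avoided, since the reflection $x\mapsto1-x$ turns $T_{\beta,\alpha}$ into $T_{\beta,2-\beta-\alpha}$. That there are no further values is the main content of the theorem, and is a consequence of the following.

\begin{theorem}\label{thm:rigid}
Let $(\beta,\alpha),(\beta',\alpha')\in\Delta$. There is a conjugacy from $\Omega_{\beta,\alpha}$ to $\Omega_{\beta',\alpha'}$ if and only if $\beta'=\beta$ and $\alpha'\in\{\alpha,\,2-\beta-\alpha\}$.
\end{theorem}

In particular, this classifies intermediate $\beta$-shifts up to topological conjugacy in the usual sense. The statement is sharp in two ways. It fails for weak conjugacies (Example~\ref{ex:weak}), and it fails for factor maps that are one-to-one only almost everywhere (Example~\ref{ex:ae}).

Our last result gives the exact range of bases for the converse in \cite{LS}.

\begin{theorem}\label{thm:small}
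For $\gamma\in(1,2)$ the following are equivalent.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The blocks of zeros in the quasi-greedy expansion of $1$ in base $\gamma$ have bounded length.
\item Every sufficiently small $t\in\mathcal E_\gamma$ lies in $\mathcal B_\gamma$.
\item For every sufficiently small $t\in\mathcal E_\gamma$, the system $(K_\gamma(t),T_\gamma)$ is conjugate to an intermediate $\beta$-transformation.
\item The same holds with weak conjugacy in place of conjugacy.
\end{enumerate}
\end{theorem}

Condition (1) is equivalent to the specification property of the greedy $\gamma$-shift \cite{BM}. It holds on a set of Hausdorff dimension one and Lebesgue measure zero \cite{Sch}, whereas the bases treated in \cite{LS} form a countable set.

Much is known about order preserving conjugacies. The pairs of sequences that occur as kneading invariants of some $T_{\beta,\alpha}$ were characterised by Glendinning \cite{G}, Faller and Pfister \cite{FP}, and Barnsley, Steiner and Vince \cite{BSV}. Allaart and Kong \cite{AK} proved that $\mathcal E_\gamma\setminus\mathcal B_\gamma$ has positive dimension for almost every $\gamma$. The work closest to ours is that of Sun and Li \cite{SL}. They describe the intervals on which the entropy of the survivor set is constant, which makes the number $s$ above explicit, and they show that the two bifurcation sets coincide exactly when all the associated kneading pairs come from intermediate $\beta$-shifts. The equivalence of (iii) and (iv) is close to these results; we give a short proof because we need its by-products. These works do not exclude conjugacies that disturb the order. To our knowledge, the implication from (i) to (iii) and Theorems~\ref{thm:rigid} and~\ref{thm:small} are new.

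Section~\ref{sec:prelim} collects standard facts. Theorems~\ref{thm:main}, \ref{thm:rigid} and~\ref{thm:small} are proved in Sections~\ref{sec:exist}, \ref{sec:rigid} and~\ref{sec:small} respectively. The two examples close Section~\ref{sec:rigid}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Subshifts}
We write $\sigma$ for the left shift, $\preceq$ for the lexicographic order and $\omega|_k$ for the first $k$ letters of $\omega$. For $a,b\in\{0,1\}^{\mathbb N}$, put
\[
X(b,a)=\{\omega\in\{0,1\}^{\mathbb N}\colon b\preceq\sigma^n\omega\preceq a\text{ for all }n\ge0\}.
\]
A conjugacy restricts to a weak conjugacy, by compactness. Ergodic measures of positive entropy have no atoms, so by the variational principle weakly conjugate subshifts have equal entropy. We also use the following standard fact. If a set $\mathcal W$ of finite words is closed under taking subwords, then the sequences all of whose subwords lie in $\mathcal W$ form a subshift whose entropy is the exponential growth rate of $\mathcal W$.

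\subsection{Intermediate \texorpdfstring{$\beta$}{beta}-shifts}
Let $p=(1-\alpha)/\beta$, and let $d$ be the indicator function of $[p,1]$, so that $T_{\beta,\alpha}(x)=\beta x+\alpha-d(x)$. The itinerary $\tau^+_{\beta,\alpha}(x)=d(x)d(T_{\beta,\alpha}x)\cdots$ is right continuous in $x$, and $\tau^-_{\beta,\alpha}(x)$ denotes its limit from the left. The subshift $\Omega_{\beta,\alpha}$ consists of all these sequences. We need the following facts; see \cite{P60,HS} and \cite[Section 2]{LS}.

The space $\Omega_{\beta,\alpha}$ is perfect, has entropy $\log\beta$, and is the closure of the set of itineraries of points whose orbits avoid $p$. With $b^\circ=\tau^+_{\beta,\alpha}(0)$ and $a^\circ=\tau^-_{\beta,\alpha}(1)$,
\[
\Omega_{\beta,\alpha}=X(b^\circ,a^\circ)
\quad\text{and}\quad
\tau^+_{\beta,\alpha}([0,1))=\{\omega\colon b^\circ\preceq\sigma^n\omega\prec a^\circ\text{ for all }n\ge0\}.
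\]
The map $\pi_{\beta,\alpha}(\omega)=\sum_{k\ge1}(\omega_k-\alpha)\beta^{-k}$ inverts $\tau^\pm_{\beta,\alpha}$, and so is at most two-to-one on $\Omega_{\beta,\alpha}$. Exchanging the letters $0$ and $1$ maps $\Omega_{\beta,\alpha}$ onto $\Omega_{\beta,2-\beta-\alpha}$.

\subsection{Survivor sets}
Write $\tau_\gamma=\tau^+_{\gamma,0}$ for the greedy expansion and $a_\gamma=\tau^-_{\gamma,0}(1)$ for the quasi-greedy expansion of $1$. Then
\[
\tau_\gamma(K_\gamma(t))=\{\omega\colon\tau_\gamma(t)\preceq\sigma^n\omega\prec a_\gamma\text{ for all }n\ge0\}.
\]
This set, the subshift $X_\gamma(t)=X(\tau_\gamma(t),a_\gamma)$ and the subshift $\Sigma_\gamma(t)$ differ from one another by countable sets. The entropy of $X_\gamma(t)$ is $\eta_\gamma(t)\log\gamma$; see \cite{KKLL}. The coding maps are homeomorphisms off countable sets, so for weak conjugacy it does not matter whether we work on the interval or with sequences.

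\section{Greedy \texorpdfstring{$\beta$}{beta}-shifts with a hole as intermediate \texorpdfstring{$\beta$}{beta}-shifts: Proof of Theorem~\ref{thm:main}}\label{sec:exist}

The construction in the next proof is that of Parry \cite{P66} and of Milnor and Thurston \cite{MT}.

\begin{lemma}\label{lem:MT}
Suppose that $X=X(b,a)$ has entropy $\log\beta$, where $\beta\in(1,2)$. There is exactly one $\alpha\in[0,2-\beta]$ with $\Omega_{\beta,\alpha}\subseteq X$. For this $\alpha$, the map $\pi=\pi_{\beta,\alpha}$ is non-decreasing on $X$ and $\pi(X)=[0,1]$. Every $\omega\in X\setminus\Omega_{\beta,\alpha}$ satisfies $\pi(\sigma^n\omega)=p$ for some $n\ge0$.
\end{lemma}

\begin{proof}
We may assume that $b=\min X$ and $a=\max X$. Then $0a$ and $1b$ are consecutive elements of $X$. For an order interval $I$ of $X$, let $W_n(I)$ be the number of prefixes of length $n$ of elements of $I$. Since $W_n(X)\ge\beta^n$, the series $\sum_nW_n(X)z^n$ tends to infinity as $z\nearrow1/\beta$. Taking limits along a fixed ultrafilter, define
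\[
\lambda(I)=\lim_{z\nearrow1/\beta}\frac{\sum_nW_n(I)z^n}{\sum_nW_n(X)z^n}.
\]
Two disjoint order intervals share at most one prefix of each length, so $\lambda$ is additive. If all elements of $I$ have the same first letter, then $\sigma I$ is an order interval and $W_{n+1}(I)=W_n(\sigma I)$, whence $\lambda(\sigma I)=\beta\lambda(I)$. Thus cylinders of length $n$ have mass at most $\beta^{-n}$, and $f(\omega)=\lambda([b,\omega])$ is a continuous non-decreasing map of $X$ onto $[0,1]$.

Put $\alpha=f(\sigma b)$. If $\omega_1=0$, then $\sigma[b,\omega]=[\sigma b,\sigma\omega]$, so $f(\sigma\omega)=\beta f(\omega)+\alpha$. In particular $f(1b)=f(0a)=p$. If $\omega_1=1$, then $\sigma[1b,\omega]=[b,\sigma\omega]$, so $f(\sigma\omega)=\beta(f(\omega)-p)$. In both cases
\[
f(\sigma\omega)=\beta f(\omega)+\alpha-\omega_1 .
\]
Iterating gives $f=\pi$ on $X$, and taking $\omega=a$ gives $\alpha\le2-\beta$. Moreover, $\omega_1=d(\pi(\omega))$ unless $\pi(\omega)=p$. Hence $\omega$ is the itinerary of $\pi(\omega)$ if no $\pi(\sigma^n\omega)$ equals $p$. As $\pi$ is onto, $X$ contains the itinerary of every point whose orbit avoids $p$, and so contains $\Omega_{\beta,\alpha}$.

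Finally, if $\Omega_{\beta,\alpha'}\subseteq X$, then $\pi(\Omega_{\beta,\alpha'})=[0,1]+(\alpha'-\alpha)/(\beta-1)$ lies in $[0,1]$, so $\alpha'=\alpha$.
\end{proof}

In this setting, let $b^\circ$ and $a^\circ$ be the least and greatest elements of $\Omega_{\beta,\alpha}$. They are limits of itineraries of points of $(0,1)$ tending to $0$ and $1$. Hence, by monotonicity of $\pi$,
\begin{equation}\label{eq:fibres}
b^\circ=\max\{\omega\in X\colon\pi(\omega)=0\}
\quad\text{and}\quad
a^\circ=\min\{\omega\in X\colon\pi(\omega)=1\}.
\end{equation}

\begin{corollary}\label{cor:drop}
In the setting of Lemma~\ref{lem:MT}, the following hold.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $b'\succ b^\circ$, then $X(b',a)$ has entropy less than $\log\beta$.
\item If $\omega\in X(b^\circ,a)$ and $\omega\succ a^\circ$, then $\omega=u1b^\circ$, where $u$ is the longest common prefix of $\omega$ and $a^\circ$.
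\end{enumerate}
\end{corollary}

\begin{proof}
(1) Otherwise $X(b',a)\subseteq X$ contains some $\Omega_{\beta,\alpha'}$. Then $\alpha'=\alpha$ by uniqueness, although $b^\circ\notin X(b',a)$.

(2) Write $\omega=u1\nu$, so that $\nu\succeq b^\circ$. For $j\le|u|$, the $j$-th shift of $u1b^\circ$ lies between those of $a^\circ$ and $\omega$. Hence $u1b^\circ\in X$, and $1=\pi(a^\circ)\le\pi(u1b^\circ)\le\pi(u1\nu)\le1$. Thus $\pi(\nu)=0$, and $\nu=b^\circ$ by \eqref{eq:fibres}.
\end{proof}

\begin{proposition}\label{prop:plateau}
Suppose that $\eta_\gamma(t)>0$, and let $s$, $\beta$ and $\alpha$ be as in Theorem~\ref{thm:main}. Then $\alpha$ is the number that Lemma~\ref{lem:MT} assigns to $X_\gamma(t)$. Moreover, $\tau_\gamma(s)=b^\circ$, and $\tau_\gamma(K_\gamma(s))$ is a subset of $\Omega_{\beta,\alpha}$ with countable complement.
\end{proposition}

\begin{proof}
For the moment, let $\alpha$ be given by Lemma~\ref{lem:MT}. Since $\sigma^nb^\circ\prec a^\circ\preceq a_\gamma$ for all $n$, we have $b^\circ=\tau_\gamma(s')$ for some $s'\ge t$. The inclusions $\Omega_{\beta,\alpha}\subseteq X_\gamma(s')\subseteq X_\gamma(t)$ and Corollary~\ref{cor:drop}(1) show that $s'=s$. The formula for $\alpha$ is now the equation $\pi(b^\circ)=0$.

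Clearly $\tau_\gamma(K_\gamma(s))$ contains $\tau^+_{\beta,\alpha}([0,1))$. If it were not contained in $\Omega_{\beta,\alpha}$, it would have an element $\omega\succ a^\circ$, and $\omega=u1b^\circ$ by Corollary~\ref{cor:drop}(2). The inequalities $\sigma^j\omega\prec a_\gamma$ for $j\le|u|$ are strict, so they persist when $b^\circ$ is replaced by a nearby $\nu\in\Omega_{\beta,\alpha}\setminus\{b^\circ\}$. Then $u1\nu\in X(b^\circ,a_\gamma)$, contradicting Corollary~\ref{cor:drop}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $\eta_\gamma(t)=0$ follows by comparing entropies. Assume that $\eta_\gamma(t)>0$, and write $X=X_\gamma(t)$ and $\Omega=\Omega_{\beta,\alpha}$. By Proposition~\ref{prop:plateau}, condition (iii) says that $X\setminus\Omega$ is countable. Since $\Omega$ is compact and perfect, this is equivalent to (iv). Clearly (iv) implies (ii), and (ii) implies (i).

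Suppose that (i) holds and (iii) fails. Let $H$ be a weak conjugacy from $X$ to an intermediate shift $\Omega'$, which then has entropy $\log\beta$. By Lemma~\ref{lem:MT}, the order interval $X\cap\pi^{-1}(p)$ is uncountable, so it contains an uncountable cylinder $C$ of $X$. Put $R=\bigcup_{n\ge0}\sigma^nC$. The set $\pi(R)$ is countable, and hence so is $R\cap\Omega$. Therefore an ergodic measure of maximal entropy $\mu$ of $\Omega$ satisfies $\mu(R)=0$.

Up to a countable set, $H(C)$ contains a cylinder $C'$ of $\Omega'$. Under an expanding map with one discontinuity, some iterate of any open interval contains the discontinuity. Hence some $\sigma^nC'$ is a neighbourhood of $\min\Omega'$ in $\Omega'$. The measure $H_*\mu$ vanishes on this neighbourhood, so it is carried by $X(b',\max\Omega')$ for some $b'\succ\min\Omega'$. As $H_*\mu$ has entropy $\log\beta$, this contradicts Corollary~\ref{cor:drop}(1) for $\Omega'$.

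The last assertion of the theorem follows from (iv) and Theorem~\ref{thm:rigid}, which we prove next.
\end{proof}

\section{Rigidity of intermediate \texorpdfstring{$\beta$}{beta}-shifts: Proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}

Only necessity needs proof. Let $\phi\colon\Omega_{\beta,\alpha}\to\Omega_{\beta',\alpha'}$ be a conjugacy. Comparing entropies gives $\beta'=\beta$. Write $T=T_{\beta,\alpha}$ and $T'=T_{\beta,\alpha'}$, and mark objects belonging to $T'$ with a prime. We are free to \textsl{reflect} either map, that is, to conjugate it by $x\mapsto1-x$.

The shift $\Omega_{\beta,\alpha}$ has a fixed point if and only if $\alpha\in\{0,2-\beta\}$. In that case $\Omega_{\beta,\alpha'}$ also has one, and we are done. We therefore assume that
\begin{equation}\label{eq:interior}
0<\alpha<2-\beta .
\end{equation}
No such assumption is made on $\alpha'$.

\subsection{Sets preserved by a conjugacy}
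Regard $T$ and $T'$ as maps of the circle $\TT=\mathbb R/\mathbb Z$, affine with slope $\beta$ away from $0$. The one-sided limits of $T$ at $0$ are $\alpha$ and $\xi=\alpha+\beta-1$. Put $h=\pi_{\beta,\alpha'}\circ\phi\circ\tau^+_{\beta,\alpha}$. From each circle remove a countable set that is closed under images and preimages and contains $0$ and the two limits. This can be done so that $h$ is a bijection between the remaining points, which we call \textsl{generic}, and $h\circ T=T'\circ h$. Identities between sets or functions are asserted for generic points only.

Continuity of $\phi$ has two consequences. First, $h$ is continuous at every point whose orbit avoids $0$. Second, $d'\circ h$ is a step function on $(0,1)$ whose jumps are iterated preimages of $p$.

\begin{lemma}\label{lem:leb}
The map $h$ preserves Lebesgue measure $|\cdot|$.
\end{lemma}

\begin{proof}
The measure $\mu(E)=|h(E)|$ has no atoms, and $\mu(TE)=\beta\mu(E)$ whenever $T$ is injective on $E$. As in Lemma~\ref{lem:MT}, its distribution function satisfies $f(Tx)=\beta f(x)+f(\alpha)-d(x)$. Thus the bounded function $e(x)=f(x)-x$ satisfies $e(Tx)=\beta e(x)+e(\alpha)$. This forces $e$ to be constant, and $e(0)=0$.
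\end{proof}

We now count preimages, a device also used by Kalle \cite{K} to compare positive and negative $\beta$-transformations. Points of $O=(\alpha,\xi)$ have two preimages, given by $g_i(x)=(x-\alpha+i)/\beta$ for $i\in\{0,1\}$. Points of the arc $N=\TT\setminus O$ have one. This arc consists of $N_L=(0,\alpha)$, whose preimage has digit $1$, and $N_R=(\xi,1)$, whose preimage has digit $0$. Put
\[
M=T^{-1}N=(1-1/\beta,\,1/\beta).
\]
Since $h$ preserves the number of preimages, $h(O)=O'$, $h(N)=N'$ and $h(M)=M'=M$. The argument now depends on the position of $\beta$ relative to the golden mean $G$.

\subsection{Slopes below the golden mean}
Here we recover $\alpha$ from the combinatorics of a rotation, of the kind that appears in the description of the non-transitive maps in \cite{G}.

\begin{lemma}\label{lem:rotation}
Let $A$ and $B$ be arcs of positive length with disjoint interiors, with $0$ in the interior of $A$. Suppose that $A'=h(A)$ and $B'=h(B)$ are arcs, that $T$ maps $\TT\setminus A$ affinely and bijectively onto $\TT\setminus B$, and that $T'$ does the same for $A'$ and $B'$. Let $\theta\in\TT$ be the midpoint of $B$ minus the midpoint of $A$, and define $\theta'$ likewise. Then $\theta'=\pm\theta$.
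\end{lemma}

\begin{proof}
Let $g\colon\TT\setminus B\to\TT\setminus A$ be the inverse of $T$. Extend $T|_{\TT\setminus A}$ to a circle homeomorphism $F$ that maps $A$ affinely onto $B$. Let $r(x)$ be the least $j\ge0$ with $T^jx\in A$. It is finite almost everywhere, because $g$ contracts. Put $A_j=\{r=j\}$, so that $A_{j+1}=g(A_j\setminus B)$. We have $r'\circ h=r$ and $h\circ g=g'\circ h$.

Let $k\ge1$ be least with $|A_k\cap B|>0$, and put $n=k+1$. Then $A_0,\dots,A_k$ are non-overlapping arcs, whose indices we now read modulo $n$. The map $F$ sends $A_j$ onto $A_{j-1}$ for $j\ne0$, and sends $A_0$ onto $B$, which overlaps $A_k$ only. Thus the cyclic order of these arcs is invariant under $j\mapsto j-1$. So there is an $i$, coprime to $n$, such that $A_{j+i}$ is the right neighbour of $A_j$ for every $j$.

Let $V_j$ be the closed gap, possibly a point, between $A_j$ and $A_{j+i}$. For $j\notin\{0,-i\}$ we have $F(V_j)=V_{j-1}$. The arc $F(V_0)$ runs from the right end of $B$ to $A_{i-1}$, and $F(V_{-i})$ runs from $A_{-i-1}$ to the left end of $B$. If $A_k\subseteq B$, then the union of the gaps is forward invariant and hence null, so that $A_k=B$. This leaves two cases. They are distinguished by whether $r$ is constant on $B$, so the same case occurs for $T$ and $T'$. We claim that, after reflections,
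\begin{equation}\label{eq:claim}
i'=i,\text{ and $A_k'$ has the same position relative to $B'$ as $A_k$ has relative to $B$.}
\end{equation}

\textit{Case 1: each of $A_k$ and $B$ extends beyond the other on one side.} Reflect so that $A_k$ extends to the left, and likewise $A'_k$. The relative position is then determined by $|A_k\cap B|$, which $h$ preserves. A point of $B\setminus A_k$ starts in $V_{-1}$ and moves through $V_{-2},V_{-3},\dots$. It can leave the gaps only by passing from $V_{-i}$ into $A_k$. Hence $r\equiv i-1\pmod n$ almost everywhere on $B\setminus A_k$, and so $i'=i$.

\textit{Case 2: $B\subseteq A_k$.} Now $g(V_j)\subseteq V_{j+1}$ for all $j$, so the contraction $g^n$ has a fixed point $q_j$ in each $V_j$, and $F(q_j)=q_{j-1}$. These $n$ distinct points form a periodic orbit of $T$ outside the interior of $A$. The orbit avoids $0$, so $h$ is continuous at each $q_j$. In particular $h(q_{j-1})=F'(h(q_j))$.

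Let $R_j$ be the closed arc from $q_{j-i}$ to $q_j$, which contains $A_j$. Since $F(R_j)=R_{j-1}$ and $A\subseteq R_0$, we have $r\equiv j\pmod n$ almost everywhere on $R_j$. Therefore $h(R_j)=R_j'$ up to a null set, and continuity gives $h(q_0)\in R_0'\cap R_i'$. Thus $i'=\pm i$, and after reflecting $T'$ if necessary we have $i'=i$ and $h(q_0)=q_0'$. (When $n=2$, the reflection is chosen to achieve the second equality.) It follows that $h(q_j)=q_j'$ for all $j$.

Let $x\in A_k\setminus B$. If $x$ lies to the right of $B$, then $g(x)\in V_0$, and $g^{1+nl}(x)\to q_0$ as $l\to\infty$. If $x$ lies to the left of $B$, the limit is $q_{-i}$ instead. By continuity at these two points, $h$ maps the left and right parts of $A_k\setminus B$ to the corresponding parts of $A_k'\setminus B'$. Lemma~\ref{lem:leb} now gives \eqref{eq:claim}.

It remains to deduce that $\theta'=\theta$. Rotate the circles so that $A=A'$, and take $\theta,\theta'\in(0,1)$. Then $F$ and $F'$ have lifts $F_\theta=F_0+\theta$ and $F_{\theta'}=F_0+\theta'$, where $F_0$ is a homeomorphism of $\mathbb R$ fixing the midpoint of a lift $\tilde A$ of $A$. Number the lifts of $A_0,\dots,A_k$ from left to right, giving $\tilde A$ the number $0$. The lift of $A_k$ overlapping $F_\theta(\tilde A)$ has the number $l\in\{1,\dots,n-1\}$ determined by $li\equiv k\pmod n$.

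If we identify each lift of $B$ with the lift of $A_k$ that it overlaps, then $F_\theta$ raises all numbers by $l$. Hence $F_\theta^{-k}(\tilde A)+l$ has number $-kl+nl=l$. If $e$ is the left end of $\tilde A$, it follows that
\[
F_\theta^{-k}(e)+l-F_\theta(e)
\]
is the signed distance from the left end of $B$ to the left end of $A_k$. By \eqref{eq:claim}, this expression takes the same value at $\theta'$, with the same $k$ and $l$. It is strictly decreasing in $\theta$, so $\theta'=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid} for $\beta<G$]
Let $m=\alpha+(\beta-1)/2$ be the midpoint of $O$. We must show that $|m'-\frac12|=|m-\frac12|$. Note that
\[
|m-\tfrac12|\le\tfrac12(2-\beta)<\tfrac12(|O|+|M|).
\]
By Lemma~\ref{lem:leb}, the same one of the following three cases occurs for $T$ and $T'$.

If neither of $O$ and $M$ contains the other, then $|O\cap M|=\frac12(|O|+|M|)-|m-\frac12|$, and this number is preserved by $h$.

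If $O\subseteq M$, apply Lemma~\ref{lem:rotation} with $A=\TT\setminus M$ and $B=O$. Here $\theta=m$.

If $M\subseteq O$, note that $T(O)$ is an arc of length $\beta(\beta-1)<1$ containing $N$. By \eqref{eq:interior}, Lemma~\ref{lem:rotation} applies with $A=N$ and $B=\TT\setminus T(O)$. Here $\theta=T(m)-m=\frac12+\beta(m-\frac12)$ modulo $1$. Since $\beta|m-\frac12|<\frac12$, and likewise for $m'$, the result follows.
\end{proof}

\subsection{Slopes at least the golden mean}
For $\beta\ge G$ we have $\alpha\le1-1/\beta$ and $\xi\ge1/\beta$. Thus
\[
p\in M\subseteq O,\qquad N_L=N\cap g_0(O),\qquad N_R=N\cap g_1(O),
\]
and the last two identities also hold for $T'$. Define $\varepsilon=d'\circ h\circ g_0$ on $O$. Thus $\varepsilon(x)=0$ if $h$ preserves the order of the two preimages of $x$, and $\varepsilon(x)=1$ if $h$ exchanges them. This is a step function whose jumps are iterated preimages of $p$, the point $p$ itself being allowed.

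If $\varepsilon$ is constant, reflect $T'$ if necessary so that $\varepsilon=0$. Then $h(N_L)=N_L'$, and $\alpha=\alpha'$ by Lemma~\ref{lem:leb}. \textit{From now on we assume that $\varepsilon$ is not constant, and derive a contradiction.}

Put $D=d\circ h^{-1}$ and $\varepsilon'=\varepsilon\circ h^{-1}$. On $O'$ we have
\begin{equation}\label{eq:eps}
\varepsilon'=D\circ g_0'=1-D\circ g_1'.
\end{equation}
Let $Q_n\subset\TT$ consist of the first $n$ points of the $T'$-orbits of $\alpha'$ and $\xi'$, where an orbit is stopped on reaching $0$. Put $Q=\bigcup_nQ_n$. The next argument is in the spirit of Hedlund's theorem \cite{H} that the one-sided full $2$-shift has only two automorphisms.

\begin{lemma}\label{lem:step}
For some $n$, the function $D$ is constant on each component of $\TT\setminus Q_n$.
\end{lemma}

\begin{proof}
Call generic points $x,y$ an \textsl{$n$-pair} if $h(x)$ and $h(y)$ are the ends of a closed arc $I$ disjoint from $Q_n$. Call the pair \textsl{split} if $d(x)\ne d(y)$. We must show that for some $n$ no $n$-pair is split.

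If $n\ge1$, then $I$ lies in $O'$ or in $N'$. Its preimage under $T'$ consists of two arcs or one, respectively, and these avoid $0$ and $Q_{n-1}$. They define $(n-1)$-pairs, the \textsl{children} of the pair. A pair in $N$ has one child, formed by the unique preimages. A pair in $O$ has children $\{g_0x,g_0y\}$ and $\{g_1x,g_1y\}$ if $\varepsilon(x)=\varepsilon(y)$. If $\varepsilon(x)\ne\varepsilon(y)$, its children are $\{g_0x,g_1y\}$ and $\{g_1x,g_0y\}$, which are both split.

Among the jumps of $\varepsilon$, choose $z$ for which the least $j\ge0$ with $T^jz=p$ is as large as possible, and put $L=j+2$. We claim that every split $n$-pair with $n\ge L$ has, within $L$ generations, two split descendants with the same parent.

A split pair in $N$ has one point in each of $N_L$ and $N_R$, so its child is a split pair in $M\subseteq O$. It is therefore enough to consider a split pair $x<p<y$ in $O$. We pull $[x,y]$ back along the orbit of $z$. Suppose that, for some $l\le j$, we have a descendant $x_l<y_l$ such that $T^{j-l}z\in[x_l,y_l]$, and such that $[x_l,y_l]$ is the image of $[x,y]$ under a composition of $l$ branches $g_0,g_1$. This interval lies in $O$, $N_L$ or $N_R$, because its ends lie both in $O$ or both in $N$, and for $l\ge1$ it does not contain $p$.

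If the interval lies in $O$ and $\varepsilon(x_l)\ne\varepsilon(y_l)$, the claim holds. Otherwise, if $l<j$, the branch taking $T^{j-l}z$ to $T^{j-l-1}z$ gives a child with the same properties for $l+1$. If we reach $l=j$, then $z\in[x_j,y_j]\subseteq O$, and $z$ is the only point of this interval that reaches $p$ within $j$ steps. So $z$ is the only jump of $\varepsilon$ in the interval, and $\varepsilon(x_j)\ne\varepsilon(y_j)$. This proves the claim.

Let $\mathcal W$ be the set of pairs of words $(\omega|_k,\nu|_k)$, with $k\ge0$ and $\omega,\nu\in\Omega_{\beta,\alpha}$, such that $\phi(\omega)|_k=\phi(\nu)|_k$ and the two words differ somewhere in every block of $L$ consecutive positions. As a set of words over $\{0,1\}^2$, it is closed under taking subwords.

Suppose that there is a split $n$-pair for every $n$. By the claim, such a pair is the root of a binary tree of split descendants with $2^{\lfloor n/L\rfloor}$ leaves, in which consecutive vertices are at most $L$ generations apart. At least $2^{\lfloor n/L\rfloor}/n$ of the leaves lie in a single generation $k$, where $\lfloor n/L\rfloor\le k\le n$. Their itineraries give distinct pairs of words of length $k$.

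The arcs of generations $2,\dots,k$ contain neither $0$ nor $p'$. Hence the $T'$-itineraries of the $h$-images of the two points of such a leaf agree in the first $k-1$ places. Deleting the last letters therefore gives at least $2^{\lfloor n/L\rfloor}/(2n)$ elements of $\mathcal W$ of length $k-1$.

So $\mathcal W$ has positive growth rate, and the subshift it defines is uncountable. Each element $(\omega,\nu)$ of this subshift has $\omega,\nu\in\Omega_{\beta,\alpha}$ and $\omega\ne\nu$, and $\phi(\omega)=\phi(\nu)$ by continuity. This is impossible, since $\phi$ is one-to-one outside a countable set.
\end{proof}

Call a point of $Q$ a \textsl{merging point} if it has two preimages in $Q\setminus\{0\}$, or if it is one of $\alpha',\xi'$ and has a preimage in $Q\setminus\{0\}$.

\begin{lemma}\label{lem:onejump}
There are at most two merging points. The function $\varepsilon'$ is a step function on $O'$ with exactly one jump $z'$, and $z'$ is a merging point.
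\end{lemma}

\begin{proof}
Trace the orbit of $\alpha'$ and then that of $\xi'$, stopping each time at $0$ or at a point already traced. This traces all of $Q$, and every merging point is the end of a tracing that stops at a point already traced. So there are at most two merging points, and at most one if $0\in Q$.

By \eqref{eq:eps} and Lemma~\ref{lem:step}, $\varepsilon'$ is a step function, and both preimages of each of its jumps lie in $Q\setminus\{0\}$. So its jumps are merging points, and by assumption there is at least one. This settles the case $0\in Q$. If $0\notin Q$, then $D$ has the same value on both sides of $0$. By \eqref{eq:eps}, $\varepsilon'$ then has different values at the two ends of $O'$. The number of jumps is therefore odd, and so equals one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid} for $\beta\ge G$]
Reflecting $T$ replaces $\varepsilon'$ by $1-\varepsilon'$. We may therefore assume that $\varepsilon'=0$ to the left of $z'$ and $\varepsilon'=1$ to its right. Reflecting $T'$ preserves this normalisation, since it reverses both the order and the values.

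Put $v_0=(\beta+1)\alpha'$ and $v_1=v_0+\beta^2-\beta-1$. Then $T'(N_L')=(\alpha',v_0)$ and $T'(N_R')=(v_1,\xi')$. By \eqref{eq:eps},
\begin{equation}\label{eq:D}
D=\varepsilon'\circ T'\ \text{ on }N_L',
\qquad
D=1-\varepsilon'\circ T'\ \text{ on }N_R'.
\end{equation}
If $z'\in[v_0,v_1]$, then $D=0$ on $N'$. This means that $N_R$ is empty, contrary to \eqref{eq:interior}. After reflecting $T'$ if necessary, we thus have $v_1<z'<\xi'$.

\textit{Suppose that $\beta>G$.} The interval $J=O\setminus T(N)$ has positive length and lies between $T(N_L)$ and $T(N_R)$, and $h(J)=J'=(v_0,v_1)$. Since $\varepsilon=0$ on $J$, we have $h(g_1J)=g_1'J'$. The intervals $g_1J$ and $g_1'J'$ have right ends $\xi$ and $\xi'$ respectively.

Choose a generic $y\in g_1'J'$ with $y>z'$. Then $y=T'w$ for some $w\in N_R'$, and $D(w)=0$ by \eqref{eq:D}. So $h^{-1}(w)\in N_L$, and $h^{-1}(y)\in T(N_L)$ lies to the left of $J$. But $h^{-1}(y)$ belongs to the interval $g_1J$, which extends to the right end of $O$. Hence $J\subseteq g_1J$, which is absurd because $|g_1J|=|J|/\beta$.

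\textit{Suppose that $\beta=G$.} If $\alpha'=0$, then $Q=\{0,1/\beta\}$, and $z'$ cannot have two preimages in $Q\setminus\{0\}$. If $\alpha'=2-\beta$, then $v_1=\xi'$, which is also excluded. So $\alpha'$ and $\xi'$ are non-zero points of $\TT$ with the same image $v_0=v_1$. Thus $v_1$ and $z'$ are two merging points in the interior of $O'$.

Consider $u=1-1/\beta$, for which $T'u=\xi'$. Just to the left of $u$ we have $D=1$, by \eqref{eq:eps}. If $y$ is just to the right of $u$, then $T'y\in N_R'$ and $v_1<T'^2y<z'$, so $D(T'y)=1$ by \eqref{eq:D}. Thus $h^{-1}(T'y)\in N_R$, and its preimage has digit $0$; that is, $D(y)=0$. So $D$ jumps at $u$, and $u\in Q$ by Lemma~\ref{lem:step}. This makes $\xi'$ a third merging point, contradicting Lemma~\ref{lem:onejump}.
\end{proof}

\subsection*{Examples}
We show that the notion of conjugacy in Theorem~\ref{thm:rigid} cannot be relaxed in either of the two natural ways.

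\begin{example}\label{ex:weak}
Let $\beta=2^{1/5}$ and $k\in\{1,2,3,4\}$. The lengths $(\beta-1)\beta^j$, for $0\le j\le4$, add up to $1$. Arrange arcs $I_0,\dots,I_4$ of these lengths around $\TT$, with $I_j$ in place $jk \bmod 5$ and with $0$ at the midpoint of $I_4$. Map $I_j$ onto $I_{j+1}$ for $j<4$, and each half of $I_4$ onto $I_0$, by increasing affine maps.

The resulting map has slope $\beta$ and is continuous away from $0$. So it is $T_{\beta,\alpha_k}$, where $\alpha_k$ is the left end of $I_0$. The arcs $I_j=T_{\beta,\alpha_k}^j(O)$ are determined by $\alpha_k$, so the four numbers $\alpha_k$ are distinct. Rearranging the arcs gives weak conjugacies between all four maps.
\end{example}

\begin{example}\label{ex:ae}
Let $\beta=G$ and $\alpha=1/(1+\beta+\beta^2+\beta^3)$, and write $T=T_{\beta,\alpha}$. The points
\[
0<T0<T^20=T^21<T^30=p<T1<1
\]
define a Markov partition $I_1,\dots,I_5$ with transitions
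\[
1\to2,\qquad 2\to3,\qquad 3\to4,5,\qquad 4\to1,2,\qquad 5\to3,4.
\]
Label the states $1$ and $5$ by $1$, and the others by $0$. Every state has exactly one predecessor labelled $0$. A state labelled $0$ has exactly one predecessor labelled $1$, and a state labelled $1$ has none. Reading labels therefore gives a continuous factor map from $\Omega_{G,\alpha}$ onto $\Omega_{G,0}$, the set of sequences without $11$.

A path labelled $101$ must start at state $5$, and a state together with the earlier labels determines all earlier states. So every sequence containing $101$ infinitely often has exactly one preimage. The factor map is thus one-to-one almost everywhere for the measures of maximal entropy, although $0<\alpha<2-G$.
\end{example}

\section{Small holes and specification: Proof of Theorem~\ref{thm:small}}\label{sec:small}

Write $a=a_\gamma=a_1a_2\cdots$. When $\eta_\gamma(t)>0$, we use the notation of Section~\ref{sec:exist} for $X=X_\gamma(t)$. Recall that $\eta_\gamma(t)\to1$ as $t\to0$.

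\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Theorem~\ref{thm:main}, (2) implies (3), and (3) is equivalent to (4).

\textit{(1) implies (2).} Suppose that $0^\ell$ does not occur in $a$. Let $t\in\mathcal E_\gamma$ satisfy $t<\gamma^{-\ell-1}$ and $\eta_\gamma(t)>0$. Then $b=\tau_\gamma(t)$ lies in $X$ and begins with $0^{\ell+1}$. Suppose that $t\notin\mathcal B_\gamma$. By Proposition~\ref{prop:plateau}, $b\prec b^\circ$, so we can write $b=w0\nu$ and $b^\circ=w1\nu^\circ$.

From $\pi(b)=\pi(b^\circ)=0$ we get $\pi(\nu)=1+\pi(\nu^\circ)$, and hence $\pi(\nu)=1$. By \eqref{eq:fibres}, $a^\circ\preceq\nu\prec a$. In particular $\nu$ begins with $1$, so $w$, and hence $b^\circ$, begins with $0^\ell$. It follows that $a\in X(b^\circ,a)$. Corollary~\ref{cor:drop}(2) now shows that $a$ ends in $b^\circ$, and so contains $0^\ell$. This is a contradiction.

\textit{(4) implies (1).} Suppose that $a$ contains arbitrarily long blocks of zeros. Call $m\ge1$ a \textsl{record} if $\sigma^ma\prec\sigma^ja$ for all $0\le j<m$. Since $a$ does not end in $0^\infty$, there are infinitely many records, and $\sigma^ma\to0^\infty$ along them. If $m$ is a record then $a_m=1$, because $0\omega\preceq\omega$ for every $\omega$.

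Let $2\le q<m$ be consecutive records and put $y=\sigma^qa$. Then $\sigma^ma\prec y\preceq\sigma^ja$ for all $j<m$. Let $\mathcal C$ be the set of infinite concatenations of the two words
\[
u=a_1\cdots a_{q-1}0\quad\text{and}\quad v=a_1\cdots a_{m-1}0 .
\]
This set is uncountable, and its least element is $u^\infty$. Every shift of an element of $\mathcal C$ has the form $a_{j+1}\cdots a_{k-1}0\zeta$, where $k\in\{q,m\}$, $0\le j<k$ and $\zeta\in\mathcal C$. Such a sequence is less than $\sigma^ja\preceq a$.

The least of all these shifts is $b=w0u^\infty$, where $w=a_{j+1}\cdots a_{k-1}$ for suitable $j$ and $k$. Since $b\preceq\sigma^nb\prec a$ for all $n$, we have $b=\tau_\gamma(t)$ for some $t\in\mathcal E_\gamma$. The subshift $X=X_\gamma(t)$ contains all shifts of elements of $\mathcal C$.

We have $b\preceq a_{q+1}\cdots a_{m-1}0u^\infty\prec y$, and $u$ begins with $1$. Hence, as $q\to\infty$, we have $t\to0$, $|w|\to\infty$ and $\beta=\gamma^{\eta_\gamma(t)}\to\gamma$. Take $q$ so large that
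\begin{equation}\label{eq:short}
\beta^{-q}+\beta^{-|w|-1}<1 .
\end{equation}
From $y\preceq\sigma^ja=w1\sigma^ka\preceq w1y$ we obtain $y\preceq(w1)^\infty$. With $w_-=0a_1\cdots a_{q-1}$ and $w_+=1w$, it follows that
\[
1b=w_+w_-^\infty\quad\text{and}\quad 0a=w_-1y\preceq w_-w_+^\infty .
\]
Let $J=\{\omega\in X\colon w_-^\infty\preceq\omega\preceq w_+^\infty\}$. By the last display, each element of $J$ consists of $w_-$ or $w_+$ followed by an element of $J$. The interval $\pi(J)$ therefore satisfies
\[
|\pi(J)|\le(\beta^{-q}+\beta^{-|w|-1})\,|\pi(J)|,
\]
and so is a single point by \eqref{eq:short}.

On the other hand, $w_-^\infty=0u^\infty$, so $J$ contains $0\zeta$ for every $\zeta\in\mathcal C$ and is uncountable. Since $\pi$ is at most two-to-one on $\Omega_{\beta,\alpha}$, the set $X\setminus\Omega_{\beta,\alpha}$ is uncountable. By Theorem~\ref{thm:main}, the system $(K_\gamma(t),T_\gamma)$ is not weakly conjugate to any intermediate $\beta$-transformation. As $t\in\mathcal E_\gamma$ can be taken arbitrarily small, (4) fails.
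\end{proof}

\end{document}
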